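\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\title{The index of the affine group in the projective group:\\
a counterexample and an elementary proof of the corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Matveev states that on a complete Riemannian manifold whose curvature is not a positive constant, the affine group has index at most two in the projective group. I show that this is false as stated: an explicit family of smooth complete metrics on $\R^n$ has infinite index. I then prove the statement for every other manifold. The proof is elementary, and its main case reduces to a functional equation in one variable. The result on the degree of mobility which the original argument quotes is also proved here, to the extent that it is needed.
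\end{abstract}

\section{Projective transformations of complete manifolds.}

\subsection{Definitions and the question.}

Manifolds are connected and of dimension $n\ge2$, and metrics are smooth and Riemannian. Two metrics are \emph{projectively equivalent} if their geodesics agree up to parameterisation. A diffeomorphism $\phi$ of $(M,g)$ is \emph{projective} if $\phi^*g$ is projectively equivalent to $g$, and \emph{affine} if the two metrics have the same Levi-Civita connection. The corresponding groups are $\Proj\supseteq\Aff$, and we ask for the index $[\Proj:\Aff]$.

According to \cite[Theorem 5.2]{M18}, the index is at most two whenever $g$ is complete and not of constant positive curvature. This cannot be proved in that generality, because of the following example.

\subsection{Complete metrics with infinite index.}

\begin{example}\label{ex}
Let $k>0$ and let $\beta\ge0$ be a smooth periodic function, not identically zero. On $\R\times\R^{n-1}$, with coordinates $(x,y)$, consider
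\begin{equation}\label{exc}
g=\frac{dx^2}{W^2}+\frac{|dy|^2}{W},\qquad W=1+e^{kx}\beta(x),\qquad\text{where }\int_0^\infty\frac{dx}{W}=\infty .
\end{equation}
The last condition holds, for instance, if $\beta$ vanishes on an interval. We call these metrics \emph{exceptional}. They are complete, their curvature is not a positive constant, and $[\Proj:\Aff]=\infty$.
\end{example}

Indeed, $t=\int_0^x dx/W$ maps $\R$ onto $\R$ and has gradient of length one. So on a metric ball $x$ is bounded, hence so is $W$, and hence so is $y$. Thus $g$ is complete. Its curvature is not a positive constant because $\R^n$ is not compact.

Along a unit speed geodesic the vector $L=\dot y/W$ is constant. If $L=0$, the geodesic is a line $y=\mathrm{const}$. Otherwise $y$ runs along a straight line, and in terms of the Euclidean arclength $s$ of this line $(dx/ds)^2=|L|^{-2}-W$. These geodesics are therefore the solutions of
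\[
\frac{d^2x}{ds^2}=-\tfrac12W'(x).
\]
If $x_0$ is a period of $\beta$, then $W'(x+x_0)=e^{kx_0}W'(x)$. Hence
\[
\phi(x,y)=(x+x_0,\;e^{-kx_0/2}y)
\]
preserves the equation and is projective. Its power $\phi^j$ stretches the geodesic $y=0$ by the factor $W/(1+e^{jkx_0}(W-1))$, which is not constant if $j\neq0$. So these powers are not affine, and the cosets $\phi^j\Aff$ are all different.

\begin{remark}
The proof in \cite{M18} goes wrong in Proposition 6.3 (arXiv numbering). There the zero set of the nonconstant eigenvalue $\lambda$ is taken to be empty when $0$ is not also a constant eigenvalue. In the example $\lambda=1-1/W$, all other eigenvalues equal $1$, and the zero set has infinitely many components. The example also answers in the negative the question for complete manifolds in \cite[Conjecture 1.1]{Z}. I know of no earlier record of it, although incomplete examples with a projective \emph{flow}, such as the one given by constant $\beta$, go back to Lie; see \cite{M07}.
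\end{remark}

\subsection{The corrected theorem.}

\begin{theorem}\label{main}
Let $(M,g)$ be complete and not of constant positive sectional curvature. Then $[\Proj:\Aff]\le2$ if and only if $(M,g)$ is not isometric to $\R^n$ with an exceptional metric.
\end{theorem}

\begin{corollary}
The statement of \cite{M18} is true if $M$ is not diffeomorphic to $\R^n$, and also if $g$ is real-analytic.
\end{corollary}

\begin{proof}
We must check that \eqref{exc} is never analytic. If all zeros of $\beta$ had finite order, $\beta^{-\delta}$ would be locally integrable for small $\delta>0$, and $1/W\le(e^{kx}\beta)^{-\delta}$ would be integrable on $[0,\infty)$. So $\beta$ has a zero of infinite order. Then $1/W$ is not an analytic function of arclength along $y=0$, although it is the squared length of a Jacobi field.
\end{proof}

\noindent{\bf Historical remark.} The case of connected groups is the Lichnerowicz--Obata conjecture, proved in \cite{M05,M07}. For closed manifolds the bound $2n$ is due to Zeghib \cite{Z} and the bound $2$ to Matveev \cite{M14}. Example \ref{ex} affects none of these results.

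As in those papers, we distinguish whether a certain space of solutions has dimension two or more. For dimension two, \cite{M18} uses the Levi-Civita normal form, asymptotics of the Weyl and Liouville tensors, the theory of projective nullity, the rigidity of Einstein metrics and a splitting theorem. Section \ref{two} needs none of them. For larger dimension \cite{M18} quotes \cite{M05,KM}, and a reader who is content to do the same may stop after Section \ref{two}. Sections \ref{three} and \ref{surf} give a direct proof. Beyond textbook material, we quote only the classical formulas of \S\ref{eqn} and Theorem \ref{GT}.

\section{The metrisability equation along geodesics.}

From now on $(M,g)$ is complete. We write $\langle\,,\rangle$ for $g$ and $I$ for the identity, and put $\xi\odot\eta=\xi\eta^T+\eta\xi^T$ and $\xi\wedge\eta=\xi\eta^T-\eta\xi^T$, where $\eta^T=\langle\eta,\cdot\rangle$.

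\subsection{The equation and the action of $\Proj$ on its solutions.}\label{eqn}

Let $\Sol$ be the vector space of self-adjoint $(1,1)$-tensor fields $A$ with
\begin{equation}\label{S}
\nabla_\xi A=\xi\odot v,\qquad v=v_A=\tfrac12\grad\tr A .
\end{equation}
The following facts are classical \cite{Si,BM,EM}. The metrics projectively equivalent to $g$ correspond bijectively to the positive definite $A\in\Sol$, by
\[
g_A=(\det A)^{-1}g(A^{-1}\cdot,\cdot).
\]
On a $g$-geodesic with arclength $t$, the function $\int dt/\det A$ is an affine parameter for $g_A$. So the two connections agree exactly when $\det A$ is constant. Finally, \eqref{S} is projectively invariant as an equation for the weighted tensor $Ag^{-1}\otimes\mathrm{Vol}_g^{2/(n+1)}$.

For $\phi\in\Proj$ define $A_\phi$ by $\phi^*g=g_{A_\phi}$. Pulling back weighted tensors gives a linear right action of $\Proj$ on $\Sol$,
\begin{equation}\label{T}
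T_\phi A=(\phi^*A)A_\phi ,
\end{equation}
which preserves positive semidefiniteness. Let $V$ be the span of all $A_\phi=T_\phi I$. It is an invariant subspace. If $\dim V=1$, every projective transformation is a homothety and the index is $1$.

\subsection{Eigenvalues.}

Take a parallel orthonormal frame along a unit speed geodesic $\gamma$, with first vector $\dot\gamma$. Then \eqref{S} gives
\begin{equation}\label{block}
A=\begin{pmatrix}\alpha&J^T\\ J&D\end{pmatrix},\qquad
\dot\alpha=2\langle v,\dot\gamma\rangle,\quad \dot J=v^\perp,\quad \dot D=0 .
\end{equation}
The constancy of $D$ is a form of the integrals of Matveev and Topalov \cite{MT}, and the next lemma is essentially known, see \cite{M07}. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$, and let $M_A$ be the open set where the number of distinct eigenvalues is largest.

\begin{lemma}\label{ord}
We have $\lambda_i(p)\le\lambda_{i+1}(p')$ for all $p,p'\in M$. The set $M_A$ is dense and connected. A solution which is scalar on a nonempty open set is a constant multiple of $I$.
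\end{lemma}

\begin{proof}
Along a geodesic the constant eigenvalues $d_i$ of $D$ interlace those of $A$, that is, $\lambda_i\le d_i\le\lambda_{i+1}$. Joining $p$ to $p'$ gives the first claim. In particular, wherever $\lambda_i=\lambda_{i+1}$, the common value is $\sup\lambda_i$.

Fix $p\in M_A$ and a unit vector $\xi\in T_pM$ whose coordinates $\xi_j$ in an eigenbasis are all nonzero. If $\lambda_i(p)<\lambda_{i+1}(p)$, then $d_i$ is the root of $\sum_j\xi_j^2/(\lambda_j(p)-t)$ lying strictly between them. For $\xi$ outside a quadric we thus have $d_i\ne\sup\lambda_i$, and then $\lambda_i<\lambda_{i+1}$ along the whole geodesic. So the geodesics from $p$ in a dense set of directions stay in $M_A$. Their union is connected and dense in $M$, which proves the second claim. The third follows from the first two.
\end{proof}

\subsection{How to recognise constant curvature.}

\begin{theorem}[\cite{G,Ta}]\label{GT}
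Let $K>0$ be a constant. If a complete manifold of dimension $n\ge2$ carries a nonconstant function $f$ with
$f_{,ijk}+K(2f_{,k}g_{ij}+f_{,i}g_{jk}+f_{,j}g_{ik})=0$,
then it has constant curvature $K$.
\end{theorem}

We use it as in \cite{KM}. Suppose that $A\in\Sol$ has nonconstant trace and satisfies
\begin{equation}\label{tanno}
\nabla v=(\mu_0-K\tr A)I-KA\qquad\text{with constants }\mu_0,K .
\end{equation}
Differentiating and using \eqref{S} gives the equation of Theorem \ref{GT} for $f=\tr A$. So if $K>0$, the metric has constant positive curvature.

\section{Proof of Theorem \ref{main} when $\dim V=2$.}\label{two}

\subsection{A subgroup of index at most two.}

The positive semidefinite elements of $V$ form a closed convex cone which spans $V$ and contains no line. It has two boundary rays, and the subgroup $G\subseteq\Proj$ preserving each of them has index at most two. It is therefore enough to prove the following.

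\begin{proposition}\label{pencil}
If some $\phi\in G$ is not affine, then $g$ has constant positive curvature or is exceptional.
\end{proposition}

The use of positivity comes from \cite{M14}, and the next step from \cite{Z}. Since $\phi$ is not a homothety, $I$ is not on a boundary ray. So we can choose $A$ such that $A$ and $I-A$ generate the two rays; the eigenvalues of $A$ then lie in $[0,1]$. The map $T_\phi$ multiplies $A$ and $I-A$ by numbers $a,b>0$, and \eqref{T} gives
\begin{equation}\label{mob}
A_\phi=aA+b(I-A),\qquad \phi^*A=F(A),\qquad F(s)=\frac{as}{as+b(1-s)} .
\end{equation}
As $\det A_\phi$ is not constant, $q:=a/b\ne1$ and some eigenvalue $\lambda=\lambda_i$ is not constant. Its range is an interval invariant under $F^{\pm1}$, and so contains $(0,1)$. By Lemma \ref{ord} every other eigenvalue is identically $0$ or identically $1$. Let there be $m_0$ of the first kind and $m_1$ of the second. Exchanging $A$ and $I-A$ if necessary, we assume $m_1\ge1$. The function $\lambda=\tr A-m_1$ is smooth. The set $M_A$ is where $\lambda$ is a simple eigenvalue, so $\lambda<1$ on $M_A$.

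\subsection{Reduction to one variable.}

Call a unit vector $\xi$, and the geodesic it generates, \emph{axial} if $A\xi=\lambda\xi$. Along such a geodesic $D$ has the eigenvalues $0$ and $1$ with multiplicities $m_0$ and $m_1$. Computing $\tr A$ and $\tr A^2$ from \eqref{block}, we get $\lambda=\alpha$ and $\lambda^2=\alpha^2+2|J|^2$. Hence $J\equiv0$ and $v^\perp\equiv0$. So at all times the velocity is axial and $\grad\lambda=2v$ is a multiple of it.

\begin{lemma}\label{shift}
Let $\gamma_s$ be a smooth family of axial geodesics. Define $\theta$ by $\theta(0)=0$ and $\theta'(s)=\langle\partial_s\gamma_s(0),\dot\gamma_s(0)\rangle$. Then $\lambda(\gamma_s(t))=\lambda(\gamma_0(t+\theta(s)))$.
\end{lemma}

\begin{proof}
By the Gauss lemma, $\langle\partial_s\gamma,\partial_t\gamma\rangle=\theta'(s)$ for all $t$. Since $\grad\lambda$ is a multiple of $\partial_t\gamma$, we obtain $\partial_s(\lambda\circ\gamma)=\theta'(s)\,\partial_t(\lambda\circ\gamma)$.
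\end{proof}

Fix an axial geodesic $\gamma_0$ with $\gamma_0(0)\in M_A$. Put $\ell=\lambda\circ\gamma_0$, and let $\Delta$ be the component of $\{\ell<1\}\subseteq\R$ containing $0$. Call an axial geodesic $\gamma$ \emph{normalised} if $\lambda\circ\gamma=\ell$. An axial vector can be continued along any path in the connected set $M_A$, and $\lambda<1$ on this path. So by Lemma \ref{shift}, \emph{every point of $M_A$ is $\gamma(t)$ for a normalised $\gamma$ and some $t\in\Delta$}. In particular, $\ell$ is not constant on $\Delta$.

By \eqref{mob}, $\phi$ preserves $M_A$ and the axial directions. Thus $\phi(\gamma_0(t))=\gamma_1(\tau(t))$ with $\gamma_1$ normalised and $\tau(0)\in\Delta$. Put $H=a\ell+b(1-\ell)$. From \eqref{mob} and $\phi^*g=g_{A_\phi}$ we get
\begin{equation}\label{tau}
\ell\circ\tau=\frac{a\ell}{H},\qquad 1-\ell\circ\tau=\frac{b(1-\ell)}{H},\qquad \dot\tau^2=\frac1{a^{m_1}b^{m_0}H^2}.
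\end{equation}
So $\tau$ is a diffeomorphism of $\R$ preserving $\Delta$. On $\Delta$ introduce
\[
x=\int\frac{dt}{1-\ell},\qquad u=\frac{\ell}{1-\ell},\qquad W=1+u,\qquad\text{so that } dt=\frac{dx}{W}.
\]
At a finite end $t_1$ of $\Delta$ the smooth function $\ell$ attains its maximum $1$, so $1-\ell=O((t-t_1)^2)$. Therefore $x$ maps $\Delta$ onto $\R$. The same estimate says that
\begin{equation}\label{end}
\text{if }\int_0^\infty\frac{dx}W<\infty,\quad\text{then}\quad\frac1{W(x)}=O\Big(\Big(\int_x^\infty\frac{dx}W\Big)^{2}\Big)\quad\text{as }x\to+\infty .
\end{equation}
By \eqref{tau}, $\tau^*dx=\varepsilon\,dx$ with the constant $\varepsilon^2=a^{-m_1}b^{-m_0-2}$, and $u\circ\tau=qu$. So $u$ is a smooth, nonnegative, nonconstant function of $x\in\R$ with
\begin{equation}\label{fe}
u(\varepsilon x+x_0)=q\,u(x),\qquad q\neq1 .
\end{equation}
It remains to solve this equation.

\subsection{The case $|\varepsilon|\ne1$: constant curvature.}

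Translating $x$ and inverting $\phi$ if necessary, we assume $x_0=0$ and $|\varepsilon|<1$. Choose $r$ with $|\varepsilon|^r<q$. Then $u^{(r)}(x)=(\varepsilon^r/q)^ju^{(r)}(\varepsilon^jx)\to0$ as $j\to\infty$. So $u$ is a polynomial, and by \eqref{fe} it is a monomial $Kx^p$, with $K>0$ and $p\ge2$ even. Now \eqref{end} reads $x^{-p}=O(x^{2-2p})$, so $p=2$.

It follows that $\dot\ell^2=4K\ell(1-\ell)$ on $\Delta$ and that the set $\{0<\lambda<1\}$ is dense in $M$. On this set $|v|^2=K\lambda(1-\lambda)$ and $Av=\lambda v$. We differentiate both identities, using \eqref{S} and the fact that $\nabla v$ is self-adjoint:
\[
\nabla_vv=K(1-2\lambda)v,\qquad(\lambda I-A)\nabla_\xi v=|v|^2\xi\quad\text{for }\xi\perp v .
\]
So $\nabla v$ preserves $v^\perp$, and on the eigenspaces of $A$ for $\lambda,0,1$ it equals $K(1-2\lambda)$, $K(1-\lambda)$, $-K\lambda$ respectively. This means that $\nabla v=K(1-\lambda)I-KA$. By continuity \eqref{tanno} holds on $M$, and $g$ has constant positive curvature.

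\subsection{The case $|\varepsilon|=1$: exceptional metrics.}

Since $q^2\ne1$, the square of $x\mapsto\varepsilon x+x_0$ is not the identity. So $\varepsilon=1$, $x_0\ne0$ and $u=e^{kx}\beta(x)$, where $e^{kx_0}=q$ and $\beta$ has period $x_0$. Reversing $\gamma_0$ if necessary, we assume $k>0$.

If $\beta$ were positive, both $1/W$ and $\int_x^\infty dx/W$ would be comparable to $e^{-kx}$, contrary to \eqref{end}. So $\beta$ has zeros. Then $1/W$ does not tend to $0$, and \eqref{end} forces $\int_0^\infty dx/W=\infty$. Thus $W$ is as in \eqref{exc}, and $\Delta=\R$. The functions $\ell(t)$ and $u(x)$ tend to $0$ at $-\infty$ but not at $+\infty$. Hence they have \emph{no symmetry}: no reflection or nontrivial translation preserves them.

If $m_0\ge1$, then at a zero of $\ell$ we could rotate $\dot\gamma_0$ into $-\dot\gamma_0$ through axial vectors, and Lemma \ref{shift} would give a symmetry of $\ell$. So $m_0=0$. If $\lambda(p)=1$ at some point $p$, then $A(p)=I$, and a geodesic from $p$ to $\gamma_0(0)$ is axial. It is then $\gamma_0$ up to parameterisation, contrary to $\ell<1$. So $M_A=M$.

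As $\ell$ has no symmetry, each point of $M$ is $\gamma(t)$ for a unique normalised $\gamma$ and a unique $t$. By Lemma \ref{shift}, $t$ is a smooth function on $M$ whose gradient is the axial field $e=\dot\gamma$. The flow of $e$ identifies $M$ with $\R\times\Sigma$, where $\Sigma=\{t=0\}$. Substituting $A=I-(1-\ell)ee^T$ in \eqref{S} gives $\nabla_\xi e=-\frac{\dot\ell}{2(1-\ell)}\xi$ for $\xi\perp e$. Hence
\[
g=dt^2+(1-\ell)h=\frac{dx^2}{W^2}+\frac hW
\]
with a complete metric $h$ on $\Sigma$.

Formulas \eqref{tau} apply to every normalised geodesic, and $u$ has no symmetry, so $\phi(x,y)=(x+x_0,\chi(y))$. On $e^\perp$ we have $\phi^*g=g/(a^{m_1+1}H)$. Together with \eqref{tau} and $a^{m_1}b^2=1$, this gives $\chi^*h=h/q$. One of the homotheties $\chi^{\pm1}$ is therefore a contraction. It has a fixed point, and its iterates carry any ball around this point onto arbitrarily small ones. So the exponential map there is an isometry, and $(\Sigma,h)$ is Euclidean. Proposition \ref{pencil} is proved. \qed

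\section{Proof of Theorem \ref{main} when $\dim V\ge3$.}\label{three}

We may assume that some $\phi\in\Proj$ is not affine. Put $A=A_\phi$, and choose $B=A_\psi$ outside the span of $I$ and $A$. The theorem then follows from the next proposition.

\begin{proposition}\label{net}
Let $I,A,B\in\Sol$ be linearly independent and positive definite. Suppose that $g_A$ and $g_B$ are complete and that $\det A$ is not constant. Then $g$ has constant positive curvature.
\end{proposition}

This statement is known \cite{M05,M07,KM}. For $n\ge3$ we follow the plan of \cite{KM}, with shorter arguments; the commutator notation is that of \cite{BKM}.

\subsection{Integrability conditions.}\label{red}

Put $S=\nabla v$, and regard the curvature as a self-adjoint operator $R$ on skew endomorphisms, equal to the identity on the unit sphere. The Ricci identity for \eqref{S} is the first of the relations
\begin{equation}\label{ric}
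[R(\omega),A]=[S,\omega],\qquad R([A,Z])=[Z,S],
\end{equation}
where $\omega$ is skew and $Z$ is self-adjoint. The second follows on multiplying the first by $Z$ and taking the trace.

Suppose that $S=\mu I-KA$ on an open set, with smooth functions $\mu$ and $K$. Put $\nu=\grad\mu+2Kv$. The Ricci identity for $v$ becomes
\[
R(\omega)v-K\omega v=A\omega\grad K-\omega\nu .
\]
Let $e_i$ be an orthonormal eigenbasis of $A$. If $\lambda_i\ne\lambda_j$, then $\omega=e_i\wedge e_j$ is a multiple of $[A,e_i\odot e_j]$, so $R(\omega)=K\omega$ by \eqref{ric}. Hence
\begin{equation}\label{dK}
\langle\nu,e_j\rangle=\lambda_i\,dK(e_j)\qquad\text{whenever }\lambda_i\ne\lambda_j .
\end{equation}

\emph{It suffices to show that $S=\mu I-KA$ on $M_A$ with $dK=0$.} Indeed, \eqref{dK} then gives $\nu=0$. As $M_A$ is connected and dense, \eqref{tanno} holds on $M$, and we are done if $K>0$. Suppose $K\le0$. By \eqref{block} and \eqref{tanno}, along any geodesic $\ddot J=-KJ$ and $\ddot\alpha=\mathrm{const}-4K\alpha$. So
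\[
\det A=\alpha\det D-\langle\operatorname{adj}(D)J,J\rangle
\]
solves $\dddot y=-4K\dot y$. A positive nonconstant solution of this equation grows at least quadratically in one direction. On some geodesic $\int dt/\det A$ therefore converges at one end, which contradicts the completeness of $g_A$.

\subsection{Dimension $n\ge3$.}

First, $I,A,B$ are pointwise independent on a dense open set. Otherwise $B=f_1A+f_2I$ on an open subset of $M_A$, with smooth $f_1,f_2$, and \eqref{S} gives
\[
\xi\odot(v_B-f_1v_A)=df_1(\xi)A+df_2(\xi)I .
\]
Since $n\ge3$, some $\xi\ne0$ annihilates $df_1$ and $df_2$. So $v_B=f_1v_A$, and then $df_1=df_2=0$. By Lemma \ref{ord} this contradicts the independence of $I,A,B$ in $\Sol$.

At a point of independence put $S'=\nabla v_B$. Insert $\omega=[A,Z]$ in the first relation \eqref{ric} for $B$, and use the second relation for $A$. This gives $[B,[S,Z]]=[S',[A,Z]]$. Take $Z=\xi\xi^T$ and evaluate both sides as quadratic forms on $\eta$:
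\[
\langle B\xi,\eta\rangle\langle S\xi,\eta\rangle-\langle A\xi,\eta\rangle\langle S'\xi,\eta\rangle=\langle\xi,\eta\rangle\langle N\xi,\eta\rangle,\qquad N=BS-S'A .
\]
Thus the quadratic form
\[
Z\mapsto\tr(BZ)\tr(SZ)-\tr(AZ)\tr(S'Z)-\tr Z\,\tr(NZ)
\]
vanishes on all $\xi\odot\eta$, in particular on $\xi\xi^T$ and on $\xi\xi^T-\eta\eta^T$. Its polarisation then vanishes on all pairs $(\xi\xi^T,\eta\eta^T)$, so the form is zero. On trace-free $Z$ we get $\tr(BZ)\tr(SZ)=\tr(AZ)\tr(S'Z)$, where $\tr(AZ)$ and $\tr(BZ)$ are independent linear forms. By unique factorisation,
\[
S=\mu I-KA,\qquad S'=\mu'I-KB
\]
with the same $K$. By continuity the first relation holds on all of $M_A$, with smooth coefficients.

Suppose $dK\ne0$ on an open set $U$ of points of independence. Relation \eqref{dK} applies to each $A\cos\theta+B\sin\theta$, and three distinct eigenvalues would force $dK=0$. So on $U$ each of these tensors has exactly two distinct eigenvalues. The multiplicity of the larger one is then independent of $\theta$. Comparing $\theta=0$ with $\theta=\pi$, we see that both multiplicities equal $n/2>1$. By Lemma \ref{ord} both eigenvalues of $A$ are constant on $U$. Hence $v=0$, $S=0$ and $K=0$ on $U$, a contradiction. This proves Proposition \ref{net} for $n\ge3$.

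\section{Proof of Proposition \ref{net} in the remaining case $n=2$.}\label{surf}

On a surface, \eqref{ric} says that $S=\mu I-KA$, where $K$ is the Gauss curvature. By \S\ref{red} we only have to show that $K$ is constant, and for this we may assume that $M$ is simply connected. For the sphere this is a theorem of Kiyohara \cite{Ki}. The holomorphic sections and global coordinates used below are standard tools of \cite{Ko,Ki,IKS}.

\subsection{Liouville coordinates.}

Write $g=\rho|dz|^2$ in a conformal coordinate. For $C\in\Sol$ put $f=\tr C$, and let $c=C^{zz}$ be the component with both indices raised. The eigenvalues of $C$ differ by $\rho|c|$, and \eqref{S} gives
\begin{equation}\label{hol}
c_{\bar z}=0,\qquad 2f_{\bar z}=2c\rho_z+c'\rho .
\end{equation}
The holomorphic sections $c\,\partial_z^2$ form a real vector space $Q\cong\Sol/\R I$. In this section $a,b\in Q$ are the independent elements given by $A,B$.

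In a coordinate $w=x+iy$ in which $c=1$, equations \eqref{hol} say that $(f-\rho)_x=(f+\rho)_y=0$. So
\begin{equation}\label{liou}
C=\operatorname{diag}(X(x),Y(y)),\qquad g=(X-Y)(dx^2+dy^2).
\end{equation}
If a nonconstant holomorphic map $\Phi:\C\to M$ satisfies $\Phi'^2=c\circ\Phi$, then $X$ and $Y$ are smooth functions on all of $\R$, because $X+Y=f\circ\Phi$ and $X-Y=\rho|\Phi'|^2$. We have $X\ge Y$, with equality exactly at the critical points of $\Phi$. Consequently, \emph{the critical set of $\Phi$ is a product of two subsets of $\R$}.

\begin{lemma}\label{kill}
If $c\in Q\setminus\{0\}$ has a multiple zero, then $c$ or $-c$ is the square of a Killing field. Conversely, the square of a Killing field lies in $Q$.
\end{lemma}

\begin{proof}
At a multiple zero $p$ we have $v_C(p)=0$ by \eqref{hol}, and we may assume $C(p)=0$. Along the geodesics from $p$ we then have $D=0$, $J(0)=\dot J(0)=0$ and $\ddot J=-KJ$. So $\det C\equiv0$. As $\{c\ne0\}$ is connected, one of the two eigenvalues vanishes identically. Then $\rho|c|=\pm f$ is smooth, so all zeros of $c$ have even order and $\sqrt c$ is globally defined. By \eqref{liou}, one of $\partial_x=\sqrt c$ and $\partial_y=\sqrt{-c}$ is a Killing field.

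Conversely, rotating a Killing field $\kappa$ through a right angle gives a field $\eta$ with scalar $\nabla\eta$. Then $\eta\eta^T$ solves \eqref{S}, and its section is $-\kappa^2$.
\end{proof}

\subsection{The sphere.}

Suppose that $K$ is not constant. The isometry group is conjugate to a closed subgroup of $O(3)$ and is not transitive, so its dimension is at most one. The elements of $Q$ are binary quartics. By Lemma \ref{kill}, up to scale at most one nonzero element has a multiple zero.

\smallskip\noindent\emph{A section with simple zeros.} The Riemann surface of $\sqrt c$ is a torus. So there is a map $\Phi$ as above, which is the quotient by $w\mapsto\pm w+2L$ for a lattice $L$. Its critical set $L$ is a product, so $L=x_1\Z+iy_1\Z$. The functions $X,Y$ are even, and we normalise $X(0)=Y(0)=0$. Then $w\mapsto\bar w$ induces an isometric reflection $r_c$ preserving $c$. Its fixed circle $\Gamma$ is the image of the boundary of the rectangle $[0,x_1]\times[0,y_1]$, whose corners give the four zeros of $c$.

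At each corner $X=Y=X'=Y'=0$, and $X''=-Y''$ because $X-Y=\rho|\Phi'|^2$. So $X''(0)=X''(x_1)=-Y''(0)=-Y''(y_1)=:\sigma$. The formula
\begin{equation}\label{curv}
K=\frac{X'^2+Y'^2-(X-Y)(X''-Y'')}{2(X-Y)^3}
\end{equation}
now shows that opposite sides of the rectangle carry the same function $K$. They also carry the same length element. In terms of an arclength $s\in\R/4l\Z$ on $\Gamma$, the four sides therefore have midpoints $m,m+l,m+2l,m+3l$ for some $m$, and
\begin{equation}\label{mirror}
K(s)=K(2m+2l-s)\ \text{ on two sides},\qquad K(s)=K(2m-s)\ \text{ on the other two}.
\end{equation}

\smallskip\noindent\emph{Varying the section.} Some plane $P\subseteq Q$ contains such a $c$ and is fixed pointwise by $r=r_c$. Indeed, if there is a Killing field $\kappa\ne0$, then $r_*\kappa=\pm\kappa$ and we take the span of $c$ and $\kappa^2$. Otherwise the isometry group is finite, so two independent sections have the same reflection.

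In a coordinate with $r(z)=\bar z$, the elements of $P$ are real quartics. Those with simple zeros form a connected subset $\Theta$ of the projective line of $P$, since at most one point is missing. Hence all of them have four zeros on $\Gamma$. Their reflections fix these zeros and so equal $r$. Thus $m$ modulo $l$ is a continuous function on $\Theta$.

This function is not constant. If it were, no element of $\Theta$ would vanish at any of the four points $m+jl$. But each point of $\Gamma$ is a zero of some nonzero element of $P$. A quartic with a multiple zero would then have four distinct zeros, which is impossible.

Choose $c\in\Theta$ near which $m$ is not constant. Fix $s$ inside one of its sides and let $m$ vary in \eqref{mirror}. We see that $dK/ds=0$ at the opposite point. So $K$ equals a constant $K_0$ on $\Gamma$.

\smallskip\noindent\emph{From $\Gamma$ to $M$.} On $y=0$, formula \eqref{curv} reads $X'^2-X(X''+\sigma)=2K_0X^3$. Hence $(X'^2/X^2)'=(2\sigma/X-4K_0X)'$ on $(0,x_1)$, and so
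\[
X'^2=2\sigma X+c_1X^2-4K_0X^3,\qquad X''=\sigma+c_1X-6K_0X^2
\]
with a constant $c_1$. The same holds for $-Y$ with a constant $c_2$. Substituting in \eqref{curv}, we get
\[
K=K_0+\frac{(c_1+c_2)XY}{2(X-Y)^3}.
\]
Since $K$ is bounded near a corner, $c_1+c_2=0$. So $K=K_0$ on the rectangle, and by reflection on $M$. This contradicts our assumption.

\subsection{The noncompact case.}

On the Riemann surface $\tilde M$ of $\sqrt a$, which is $M$ or a branched double cover of it, $\sqrt a=\partial_w$ is a holomorphic vector field. Here $X\ge Y>0$. Along $\partial_y$ the function $X$ is constant and $g(\partial_y,\partial_y)\le X$. Along $\partial_x$ the function $Y$ is constant and
\begin{equation}\label{speed}
g_A(\partial_x,\partial_x)=\frac{X-Y}{X^2Y}\le\frac1{XY}\le\frac1{Y^2}.
\end{equation}
As $g$ and $g_A$ are complete, so are both flows. The complement of the zeros of $\partial_w$ is therefore a single orbit of $\C$, namely a plane or a cylinder. Since $\tilde M$ is not compact, it equals this orbit or is the cylinder with one puncture filled. The deck involution, if there is one, reverses $\partial_w$ and can be written as $w\mapsto-w$. So $M=\C$, and in a suitable affine coordinate
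\[
\Phi=w,\quad w^2,\quad e^{kw}\quad\text{or}\quad\cosh kw,\qquad a=1,\quad4z,\quad k^2z^2\quad\text{or}\quad k^2(z^2-1).
\]
The same applies to $b$. Every nonzero real combination of $a$ and $b$ is thus a polynomial of degree at most two, and has a map $\Phi$ of one of these four kinds.

\smallskip\noindent\emph{The degree of $a$ is not two.} The leading coefficient $k^2$ of any quadratic combination is real. For simple zeros this holds because the critical set $(\pi i/k)\Z$ is a product. For a double zero it follows from Lemma \ref{kill}, since a Killing field is a rotation near its zero. Hence some combination $c\ne0$ has degree at most one.

The two eigenvalues belonging to $c$ are separated by a constant, and one of them differs from it somewhere. So their difference $\rho|c|$ has a positive lower bound along some coordinate line of $c$, and this line runs to infinity in $M$. If $\deg a=2$, then far out on this curve the larger eigenvalue of $A$ satisfies $X\ge\rho|a|\ge\delta|z|$ with $\delta>0$.

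If the constant $k$ of $a$ is imaginary, this is impossible because $X$ is periodic. Otherwise we may take $k>0$. The curve then meets each circle or ellipse $\Phi(\{x=s\})$ with $s$ large, so $X(s)\ge\delta\sinh ks$. By \eqref{speed} the half-line $y=0$, $x\ge0$ has finite $g_A$-length, although it leaves every compact set. This contradicts completeness.

\smallskip\noindent\emph{If $\deg a\le1$, then $g$ is flat.} In the coordinate $w$ of $a$, the section $b$ is a rational function which is not a real constant. Let $p\not\equiv0$ be its imaginary part. Differentiating \eqref{hol} for $B$ and using that $f_{w\bar w}$ is real, we obtain
\begin{equation}\label{darb}
(X''+Y'')p+3X'p_x+3Y'p_y+2(X-Y)p_{xx}=0 .
\end{equation}
Let $p_0(x)y^d$ be the leading term of the Laurent expansion of $p$ at $y=\infty$. Since $p$ is harmonic, $p_0''=0$. Fix $x$ with $p_0(x)\ne0$ and divide \eqref{darb} by $p$. The function $Y$ is bounded, because $0<Y\le X(0)$, so
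\[
Y''=-E+o(1)\,(1+|Y'|)\quad\text{as }y\to\infty,\qquad E=X''+3X'p_0'/p_0 .
\]
If $E\ne0$, then for large $y$ the value $Y''$ has a fixed sign and stays away from zero whenever $|Y'|\le1$. So eventually $|Y'|\ge1$, which is impossible for a bounded function. Hence $E=0$, that is, $X'p_0^3$ is constant. If $p_0$ has a zero, then $X'=0$. Otherwise $X$ is linear and positive, and again constant.

Now $X$ is bounded too, and the same argument with $x$ and $y$ exchanged shows that $Y$ is constant. So $K=0$. The curvature is thus constant in every case, which completes the proofs of Proposition \ref{net} and Theorem \ref{main}. \qed

\end{document}
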